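\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rd}{\mathrm d}

\begin{document}
\title[An elementary count on a compactification of $\PGL_2$]
{An elementary count of rational points of bounded height on a one-sided compactification of $\PGL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Manin's conjecture for all big line bundles on the blow up of $\bP^3$ along a line, in the form studied by Takloo-Bighash and Tanimoto, from Gauss's estimate for lattice points in a disc. We also correct the constant in their secondary term.
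\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Batyrev and Manin \cite{BM90} predicts how the number of rational points of bounded height on a variety grows, in terms of the position of the polarization in the effective cone. The expected leading constant is due to Peyre \cite{Pey95} for the anticanonical class, and to Batyrev and Tschinkel \cite{BT98b} in general. Takloo-Bighash and Tanimoto \cite{TBT16} verified these predictions for the blow up $X$ of $\bP^3$ along a line. They view $X$ as a compactification of $\PGL_2$ and expand its height zeta function in automorphic forms.

Two other groups of methods apply to $X$. The first also rests on harmonic analysis. It covers toric varieties \cite{BT96, BT98a} and compactifications of vector groups \cite{CLT02}, and $X$ belongs to both classes. The work closest to this note is that of Herrero, Mart\'inez, and Montero \cite{HMM24} on split toric varieties of Picard rank two over number fields. Building on \cite{Mar15}, they use the projective bundle structure, the Poisson--Riemann--Roch formula, and a Tauberian theorem to find the leading term for every big line bundle.

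The second group of methods counts lattice points. For anticanonical heights on toric varieties see \cite{Pey95, Sal98}, and \cite{Bre01} for a power saving obtained through multiple Dirichlet series. Counting along the fibers of a ruling is classical for surfaces (e.g., \cite[\S 2.12]{Ser89}, \cite{BM90}, \cite{Bil98}, and \cite[\S 3]{BBS16}). We also mention the recent preprint \cite{TBTT26} on anticanonical heights for general equivariant compactifications, whose authors report that their treatment of $\PGL_2$ began with a lattice count.

In this note we prove the three theorems of \cite{TBT16} from one lattice point estimate, using M\"obius inversion and partial summation. No harmonic analysis and no Tauberian theorem are needed. The qualitative statement is the following.

\begin{theo}\label{thm1}
Let $X$ be the blow up of $\bP^3_\bQ$ along a rational line. For every big line bundle on $X$, metrized as in \cite{TBT16}, Manin's conjecture holds with the constant of Peyre and Batyrev--Tschinkel.
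\end{theo}

To make this precise, choose coordinates $(a:b:c:d)$ in which the line is $c=d=0$. Let $U=\PGL_2\subset X$ be the open set $ad-bc\ne0$. We write $E$ for the exceptional divisor, $f:X\to\bP^1$ for the morphism $(c:d)$, and $P$ for the class of a fiber of $f$. The classes $P$ and $E$ form a basis of $\Pic(X)$ and generate the effective cone, and $-K_X=4P+3E$.

For a rational point of a projective space, let $h$ be the Euclidean length of a primitive integral vector representing it. For $g=(a:b:c:d)\in U(\bQ)$ and $L=mP+nE$ put
\[
\sH_P(g)=h(c:d),\qquad \sH_E(g)=\frac{h(a:b:c:d)}{h(c:d)},\qquad \sH_L=\sH_P^m\,\sH_E^n .
\]
These are the heights of \cite{TBT16}, where they are expressed in terms of $E$ and $\tilde D=2P+E$. The class $L$ is big exactly when $m,n>0$. We set
\[
\sN(L,B)=\#\{g\in U(\bQ)\mid \sH_L(g)\le B\},\qquad
\sZ_{\bP^1}(s)=\sum_{z\in\bP^1(\bQ)}h(z)^{-s},\qquad
\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
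\]

\begin{theo}\label{thm2}
Let $L=mP+nE$ be big, and put $\lambda=m/n$.
\begin{enumerate}
\item If $\lambda=4/3$, then $\sN(L,B)=\sN(-K_X,B^{4/m})$. For every $\epsilon>0$,
\[
\sN(-K_X,B)=\frac1{\zeta(3)}B\log B+CB+O(B^{3/4+\epsilon}),
\]
where, with $\gamma$ denoting Euler's constant,
\[
\zeta(3)C=7\gamma+4\log2+6\log\pi-8\log\Gamma\Big(\frac14\Big)-\frac{24}{\pi^2}\zeta'(2)-3\frac{\zeta'(3)}{\zeta(3)}-4 .
\]
\item If $\lambda<4/3$, then for some $\eta>0$,
\[
\sN(L,B)=\frac3{2\pi}\,\frac{\Lambda(4/\lambda-2)}{\Lambda(4/\lambda)}\,B^{4/m}+O(B^{4/m-\eta}).
\]
\item If $\lambda>4/3$, then for some $\eta>0$,
\[
\sN(L,B)=\frac{\sZ_{\bP^1}(3\lambda-2)}{3\Lambda(3)}\,B^{3/n}+O(B^{3/n-\eta}).
\]
\end{enumerate}
\end{theo}

In view of the error terms, the same formulae hold with the condition $\sH_L(g)<B$. Part (1) is \cite[Theorem 1.2]{TBT16} with an explicit exponent, except that our value of $C$ differs from the one printed in the arXiv version of that paper. The printed value results from a slip in the last simplification; see Remark \ref{rem:C}.

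The same estimate describes the height zeta function
\[
\sZ(s,w)=\sum_{g\in U(\bQ)}\sH_{\tilde D}(g)^{-s}\sH_E(g)^{-w}=\sum_{g\in U(\bQ)}\sH_P(g)^{-2s}\sH_E(g)^{-s-w}.
\]
Following \cite{TBT16} we write $E(s,e)=\sZ_{\bP^1}(2s+1)$. This is an Eisenstein series evaluated at the identity, but we use it only as notation.

\begin{theo}\label{thm3}
The series $\sZ(s,w)$ converges absolutely for $\Re s>2$ and $\Re(s+w)>3$, and
\[
\sZ(s,w)=\frac{\Lambda(s+w-2)}{\Lambda(s+w)}E(s-3/2,e)-\frac{\Lambda(s+w-1)}{\Lambda(s+w)}E(s-1/2,e)+\Phi(s,w),
\]
where $\Phi$ extends holomorphically to $\Re s>3/2$, $\Re(s+w)>2$.
\end{theo}

Here is the idea. A point of $U(\bQ)$ over $z\in\bP^1(\bQ)$ is a matrix with top row $x\in\bZ^2$ and bottom row $kz$, and the condition $\sH_E\le t$ confines $(x,k)$ to an ellipsoid. Comparison with the volume of the ellipsoid gives an error $O(h(z)^2t^2)$. This suffices for part (3) of Theorem \ref{thm2}, by the argument used for a ruled surface in \cite[\S 3]{BBS16}. In the other cases these errors add up to the size of the main term in (2), or of the secondary term in (1). We therefore keep the sum over $k$ and approximate only the number of top rows. The count becomes
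\[
h(z)^2F(t)+O(h(z)t^2),
\]
with one explicit function $F$ for all fibers. The saving of a factor $h(z)$ in the error is enough for all three theorems.

After two standard estimates in \S\ref{sect:prelim}, the proof has three steps. We count on one fiber in \S\ref{sect:fiber}, sum over the fibers to get Theorem \ref{thm2} in \S\ref{sect:sum}, and deduce Theorem \ref{thm3} in \S\ref{sect:zeta}. In \S\ref{sect:peyre} we compute the predicted constants, which gives Theorem \ref{thm1}. The appendix states the classical identities used to put $C$ in closed form. Like the theorems of \cite{TBT16}, ours are stated over $\bQ$; we do not treat the extension to number fields indicated there.

\section{Preliminaries}\label{sect:prelim}

\subsection{Lattice points in a disc}
The following is Gauss's estimate.

\begin{lemm}\label{lemm:gauss}
Let $V\subset\bR^2$ be either $\{0\}$ or a line through $0$. For all $\rho\ge0$,
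\[
\#\{x\in\bZ^2\setminus V\mid |x|\le\rho\}=\pi\rho^2+O(\min\{\rho,\rho^2\}),
\]
with an absolute implied constant.
\end{lemm}

\begin{proof}
If $\rho<1$, the set is empty. If $\rho\ge1$, the unit squares centered at the lattice points of the disc cover the disc of radius $\rho-1$ and lie in the disc of radius $\rho+1$. At most $2\rho+1$ of these points lie on $V$.
\end{proof}

\subsection{The projective line}
Let $M(y)=\#\{z\in\bP^1(\bQ)\mid h(z)\le y\}$. For fixed $1<\sigma\le2$ and all $y>0$, M\"obius inversion and Lemma \ref{lemm:gauss} give
\begin{equation}\label{eq:M}
M(y)=\frac12\sum_{q\ge1}\mu(q)\Big(\frac{\pi y^2}{q^2}+O\Big(\frac{y^\sigma}{q^\sigma}\Big)\Big)=\frac3\pi y^2+O(y^\sigma).
\end{equation}
By partial summation, $\sZ_{\bP^1}(s)$ converges absolutely for $\Re s>2$, and there is a constant $\kappa_1$ such that
\begin{equation}\label{eq:log}
\sum_{h(z)\le Y}h(z)^{-2}=\frac6\pi(\log Y+\kappa_1)+O(Y^{-1+\epsilon})\qquad(Y\ge1).
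\end{equation}

\section{Step one: a single fiber}\label{sect:fiber}

For $z\in\bP^1(\bQ)$ and $t>0$ we define
\[
\sN_z(t)=\#\{g\in U(\bQ)\mid f(g)=z,\ \sH_E(g)\le t\},\qquad
F(t)=\pi\sum_{1\le k\le t}(t^2-k^2)\sum_{q\mid k}\frac{\mu(q)}{q^2}.
\]

\begin{lemm}\label{lemm:fiber}
We have $\sN_z(t)=0$ for $t\le1$, and
\[
\sN_z(t)=h(z)^2F(t)+O(h(z)t^2)
\]
with an absolute implied constant.
\end{lemm}

\begin{proof}
Represent $z$ by a primitive vector of $\bZ^2$, again denoted by $z$, and put $h=h(z)$. A point $g\in U(\bQ)$ over $z$ has a unique representative with top row $x=(x_1,x_2)$ and bottom row $kz$, where
\[
k\in\bZ_{\ge1},\qquad x\in\bZ^2\setminus\bR z,\qquad\gcd(x_1,x_2,k)=1 .
\]
Then $\sH_E(g)^2=k^2+|x|^2/h^2>1$. Thus $\sH_E(g)\le t$ means that $k\le t$ and $|x|\le h\sqrt{t^2-k^2}$. We remove the coprimality condition by M\"obius inversion and apply Lemma \ref{lemm:gauss} with $V=\bR z$:
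\[
\sN_z(t)=\sum_{k\le t}\sum_{q\mid k}\mu(q)\Big(\frac{\pi h^2(t^2-k^2)}{q^2}+O\Big(\frac{ht}q\Big)\Big).
\]
Since $\sum_{k\le t}\sum_{q\mid k}q^{-1}\le\zeta(2)t$, the lemma follows.
\end{proof}

\begin{lemm}\label{lemm:F}
Let $c_0=\frac{2\pi}{3\zeta(3)}=\frac1{3\Lambda(3)}$ and $r(t)=F(t)-c_0t^3$. On $[1,\infty)$ the function $r$ is continuous and piecewise $C^1$, and $|r(t)|+t|r'(t)|\ll t^2$. For $\Re u>3$,
\begin{equation}\label{eq:mellin}
\int_1^\infty F(t)t^{-u-1}\,\rd t=\frac{2\pi\,\zeta(u-2)}{u(u-2)\zeta(u)}=\frac{\Lambda(u-2)}{u\,\Lambda(u)} .
\end{equation}
\end{lemm}

\begin{proof}
The function $F$ is continuous, and for $t\notin\bZ$ we have
\[
F'(t)=2\pi t\sum_{q\ge1}\frac{\mu(q)}{q^2}\Big\lfloor\frac tq\Big\rfloor=3c_0t^2+O(t).
\]
This bounds $r'$, and hence $r$. For \eqref{eq:mellin}, integrate term by term using
\[
\int_k^\infty(t^2-k^2)t^{-u-1}\,\rd t=\frac{2k^{2-u}}{u(u-2)},\qquad
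\sum_{k\ge1}k^{2-u}\sum_{q\mid k}\frac{\mu(q)}{q^2}=\frac{\zeta(u-2)}{\zeta(u)}.\qedhere
\]
\end{proof}

\section{Step two: the sum over the fibers}\label{sect:sum}

We now prove Theorem \ref{thm2}. Let $B\ge1$, $Y=B^{1/m}$, and $t_z=(Y/h(z))^\lambda$. Implied constants may depend on $L$ and on the exponents chosen below. On the fiber over $z$ the condition $\sH_L\le B$ reads $\sH_E\le t_z$, so
\[
\sN(L,B)=\sum_{z\in\bP^1(\bQ)}\sN_z(t_z).
\]

\subsection{The case $\lambda>4/3$}
Choose $2\le\nu<3$ with $\lambda\nu>4$. Then $\sN_z(t)=h(z)^2(c_0t^3+O(t^\nu))$ for all $t>0$. Indeed, for $t\ge1$ this follows from Lemmas \ref{lemm:fiber} and \ref{lemm:F}, and for $t<1$ we have $\sN_z(t)=0$ and $t^3\le t^\nu$. Summing over $z$ gives
\[
\sN(L,B)=c_0\,\sZ_{\bP^1}(3\lambda-2)\,Y^{3\lambda}+O\big(\sZ_{\bP^1}(\lambda\nu-2)\,Y^{\lambda\nu}\big).
\]
As $Y^{3\lambda}=B^{3/n}$, this is part (3).

\subsection{The case $\lambda<4/3$}
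Only the fibers with $h(z)\le Y$ contribute. Whenever $\lambda\le4/3$, their errors in Lemma \ref{lemm:fiber} add up to $O\big(Y^{8/3}\sum_{h(z)\le Y}h(z)^{-5/3}\big)$, which is $O(Y^3)$ by \eqref{eq:M}. Hence
\begin{equation}\label{eq:reduction}
\sN(L,B)=\sum_{h(z)\le Y}h(z)^2F(t_z)+O(Y^3)\qquad(\lambda\le4/3).
\end{equation}
Such sums are evaluated by partial summation.

\begin{lemm}\label{lemm:sum}
Let $\varphi$ be continuous and piecewise $C^1$ on $[1,\infty)$, with $|\varphi(t)|+t|\varphi'(t)|\ll t^j$. If $\max\{3,j\lambda\}<\theta<4$, then
\[
\sum_{h(z)\le Y}h(z)^2\varphi(t_z)=\frac{6Y^4}{\pi\lambda}\int_1^\infty\varphi(t)t^{-4/\lambda-1}\,\rd t+O(Y^\theta).
\]
\end{lemm}

\begin{proof}
For $0<y\le Y$ put $G(y)=y^2\varphi((Y/y)^\lambda)$ and $\Delta(y)=M(y)-\frac3\pi y^2$. Then
\[
|G(y)|+y|G'(y)|\ll y^2(Y/y)^{j\lambda},\qquad\Delta(y)\ll y^{\theta-2},
\]
the second bound being \eqref{eq:M}. Our sum equals
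\[
\int_{(0,Y]}G\,\rd M=\frac6\pi\int_0^YG(y)y\,\rd y+G(Y)\Delta(Y)-\int_0^YG'(y)\Delta(y)\,\rd y .
\]
Since $j\lambda<\theta<4$, the integrals converge, there is no boundary term at $0$, and the last two terms are $O(Y^\theta)$. In the first term substitute $y=Yt^{-1/\lambda}$.
\end{proof}

If $\lambda<4/3$, the lemma applies to $\varphi=F$ with $j=3$. By \eqref{eq:reduction} and \eqref{eq:mellin} with $u=4/\lambda$,
\[
\sN(L,B)=\frac3{2\pi}\,\frac{\Lambda(4/\lambda-2)}{\Lambda(4/\lambda)}\,Y^4+O(Y^\theta)
\]
for some $\theta<4$. This is part (2).

\subsection{The case $\lambda=4/3$}
We may assume that $L=-K_X$, so that $B=Y^4$. Insert $F(t)=c_0t^3+r(t)$ in \eqref{eq:reduction}, and apply Lemma \ref{lemm:sum} to $\varphi=r$ with $j=2$ and $\theta=3+\epsilon$. Writing $\int_1^\infty r(t)t^{-4}\,\rd t=c_0\kappa_2$ and using \eqref{eq:log}, we obtain
\begin{align*}
\sN(-K_X,B)&=c_0B\sum_{h(z)\le Y}h(z)^{-2}+\frac9{2\pi}c_0\kappa_2B+O(Y^{3+\epsilon})\\
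&=\frac B{\zeta(3)}\big(\log B+4\kappa_1+3\kappa_2\big)+O(B^{3/4+\epsilon}).
\end{align*}

It remains to evaluate $\zeta(3)C=4\kappa_1+3\kappa_2$. By \eqref{eq:log}, as $\sigma\to0^+$ we have
\[
\sZ_{\bP^1}(2+\sigma)=\sigma\int_1^\infty\Big(\sum_{h(z)\le y}h(z)^{-2}\Big)y^{-\sigma-1}\,\rd y=\frac6\pi\Big(\frac1\sigma+\kappa_1\Big)+O(\sigma).
\]
Comparison with \eqref{eq:jacobi} gives $\kappa_1$ in terms of Dirichlet's function $\beta$. To find $\kappa_2$, subtract $c_0/(u-3)$ from \eqref{eq:mellin} and let $u\to3^+$. The results are
\[
\kappa_1=\frac\gamma2+\frac{\beta'(1)}{2\beta(1)}-\frac{\zeta'(2)}{\zeta(2)},\qquad
\kappa_2=\gamma-\frac43-\frac{\zeta'(3)}{\zeta(3)} .
\]
Substituting \eqref{eq:beta} gives the stated value of $C$, and Theorem \ref{thm2} is proved.

\begin{rema}\label{rem:C}
Our formula gives $\zeta(3)C\approx2.15$. The expression printed in the arXiv version of \cite[Theorem 1.2]{TBT16} is approximately $-1.18$. However, multiplying out the two Laurent expansions displayed in \cite[\S 6.1]{TBT16} yields
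\[
\zeta(3)C+1=2\Big(2\gamma-2\log2-4\log\frac{\Gamma(1/4)}{2\pi^{3/4}}\Big)-\frac{24}{\pi^2}\zeta'(2)+3\Big(\gamma-1-\frac{\zeta'(3)}{\zeta(3)}\Big),
\]
which is our value. So the two methods agree, and the discrepancy arises only in the simplification which follows those expansions.
\end{rema}

\section{Step three: the height zeta function}\label{sect:zeta}

Put $u=s+w$. For $\Re u>3$, Lemma \ref{lemm:fiber} and \eqref{eq:mellin} give
\[
\sum_{g\in U(\bQ),\ f(g)=z}\sH_E(g)^{-u}=u\int_1^\infty\sN_z(t)t^{-u-1}\,\rd t=h(z)^2\frac{\Lambda(u-2)}{\Lambda(u)}+R_z(u),
\]
where
\[
R_z(u)=u\int_1^\infty\big(\sN_z(t)-h(z)^2F(t)\big)t^{-u-1}\,\rd t .
\]
For $\Re u>2$ the function $R_z$ is holomorphic and is $O(h(z)|u|/(\Re u-2))$. Multiply by $h(z)^{-2s}$ and sum over $z$. Taking $s$ and $u$ real shows that $\sZ(s,w)$ converges absolutely for $\Re s>2$ and $\Re u>3$, and in this domain
\[
\sZ(s,w)=\frac{\Lambda(u-2)}{\Lambda(u)}\,\sZ_{\bP^1}(2s-2)+\sum_zh(z)^{-2s}R_z(u).
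\]
Here $\sZ_{\bP^1}(2s-2)=E(s-3/2,e)$. The last series converges locally uniformly for $\Re s>3/2$ and $\Re u>2$, so it is holomorphic there. The function
\[
\frac{\Lambda(u-1)}{\Lambda(u)}E(s-1/2,e)=\frac{\Lambda(u-1)}{\Lambda(u)}\sZ_{\bP^1}(2s)
\]
is holomorphic in the same domain. Taking $\Phi$ to be the sum of these two functions proves Theorem \ref{thm3}.

\section{Manin's conjecture and the predicted constants}\label{sect:peyre}

We first state the prediction; see \cite{Pey95}, \cite{BT98b}, and \cite[\S 4.14]{Tsc09}. Let $a(L)$ be the least real number for which the adjoint class $A=a(L)L+K_X$ is in the effective cone, and let $b(L)$ be the codimension of the smallest face containing $A$. The conjecture is that
\begin{equation}\label{eq:manin}
\sN(L,B)\sim\frac{c(L)}{a(L)\,(b(L)-1)!}\,B^{a(L)}(\log B)^{b(L)-1}.
\end{equation}
In our case $a(L)=\max\{4/m,3/n\}$, and $b(L)$ is $2$ if $\lambda=4/3$ and $1$ otherwise. These agree with the exponents in Theorem \ref{thm2}.

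Let $\|\cdot\|_v$ be the maximum norm at a finite place $v$ and the Euclidean norm at $v=\infty$. In the chart $d=1$, the height $\sH_L$ is the product of the local heights
\[
\sH_{L,v}=\|(c,1)\|_v^{m-n}\,\|(a,b,c,1)\|_v^n .
\]
The form $\rd a\wedge\rd b\wedge\rd c$ has divisor $-4f^{-1}(1:0)-3E$, so the local Tamagawa measure is $\sH_{-K_X,v}^{-1}\,\rd a\,\rd b\,\rd c$. If $A$ is zero or rigid, then $c(L)=\alpha\tau$, where
\[
\alpha=\int e^{-\langle L,y\rangle}\,\rd y,\qquad
\tau=\tau_\infty\prod_p(1-p^{-1})^{b(L)}\tau_p,\qquad
\tau_v=\int_{\bQ_v^3}\sH_{A,v}^{-1}\,\sH_{-K_X,v}^{-1}\,\rd a\,\rd b\,\rd c .
\]
The first integral is over the dual of the effective cone of $X\setminus\operatorname{Supp}A$, with the measure normalized by the dual of the Picard lattice. There is no cohomological factor and no adelic restriction, since the Picard groups involved are free with trivial Galois action and weak approximation holds. If $A$ is not rigid, then $c(L)$ is the sum of the constants $\alpha\tau$ of the rational fibers of the fibration defined by $A$.

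One integral serves for all cases. Put $\zeta_p(u)=(1-p^{-u})^{-1}$ and $\zeta_\infty(u)=\pi^{-u/2}\Gamma(u/2)$. Note that $\zeta_\infty(1)=1$, $\Lambda(2)=\pi/6$, and $\Lambda(3)=\zeta(3)/(2\pi)$.

\begin{lemm}\label{lemm:local}
For a nonzero vector $z$ over $\bQ_v$ and a real number $u>j$,
\[
\int_{\bQ_v^j}\|(x,z)\|_v^{-u}\,\rd x=\|z\|_v^{j-u}\,\frac{\zeta_v(u-j)}{\zeta_v(u)} .
\]
\end{lemm}

\begin{proof}
After scaling we may assume that $\|z\|_v=1$. For $v=p$ the integral is
\[
1+(1-p^{-j})\sum_{i\ge1}p^{i(j-u)}=\frac{1-p^{-u}}{1-p^{j-u}} .
\]
For $v=\infty$, polar coordinates and Euler's beta integral give $\pi^{j/2}\Gamma(\frac{u-j}2)/\Gamma(\frac u2)$.
\end{proof}

If $\lambda\le4/3$, then $a(L)L=4P+uE$ with $u=4/\lambda\ge3$, and $A=(u-3)E$. Applying the lemma first to $(a,b)$ and then to $c$, we get
\begin{equation}\label{eq:tau}
\tau_v=\int_{\bQ_v^3}\|(c,1)\|_v^{u-4}\,\|(a,b,c,1)\|_v^{-u}\,\rd a\,\rd b\,\rd c=\frac{\zeta_v(u-2)}{\zeta_v(u)}\cdot\frac{\zeta_v(1)}{\zeta_v(2)} .
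\end{equation}

\subsection{Multiples of the anticanonical class}
Let $\lambda=4/3$. Then $A=0$ and $\alpha=1/(mn)=a(L)^2/12$. By \eqref{eq:tau} with $u=3$, we have $\tau=1/(\Lambda(2)\Lambda(3))=12/\zeta(3)$. The coefficient in \eqref{eq:manin} is $a(L)/\zeta(3)$, in agreement with Theorem \ref{thm2}(1).

\subsection{The rigid case}
Let $\lambda<4/3$. The Picard group of $X\setminus E$ is generated by $P$, so $\alpha=1/m$, while $a(L)=4/m$. By \eqref{eq:tau},
\[
\frac{c(L)}{a(L)}=\frac\tau4=\frac{\Lambda(u-2)}{4\Lambda(2)\Lambda(u)}=\frac3{2\pi}\,\frac{\Lambda(4/\lambda-2)}{\Lambda(4/\lambda)},
\]
in agreement with Theorem \ref{thm2}(2).

\subsection{The non-rigid case}
Let $\lambda>4/3$. Then $a(L)=3/n$, and $A=(3\lambda-4)P$ defines the fibration $f$. Each fiber is a plane on which $L$ has degree $n$, so its $\alpha$-invariant is $1/n$. The matrices with top row $x$ and fixed bottom row $z$ form an affine chart of the fiber over $z$. In this chart $a(L)L$ induces the anticanonical local heights $\|z\|_v^{3\lambda-3}\|(x,z)\|_v^3$. By Lemma \ref{lemm:local} the local volumes are $\|z\|_v^{2-3\lambda}\zeta_v(1)/\zeta_v(3)$, so the fiber has Tamagawa number $h(z)^{2-3\lambda}/\Lambda(3)$. Therefore
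\[
\frac{c(L)}{a(L)}=\frac13\sum_{z\in\bP^1(\bQ)}\frac{h(z)^{2-3\lambda}}{\Lambda(3)}=\frac{\sZ_{\bP^1}(3\lambda-2)}{3\Lambda(3)},
\]
in agreement with Theorem \ref{thm2}(3). This completes the proof of Theorem \ref{thm1}.

\section{Appendix: two classical identities}

Let $\beta(s)=\sum_{k\ge0}(-1)^k(2k+1)^{-s}$. Jacobi's two-square theorem \cite[\S 17.9]{HW79} states that $\sum_{x\in\bZ^2\setminus\{0\}}|x|^{-2s}=4\zeta(s)\beta(s)$ for $\Re s>1$. Passing to primitive vectors up to sign, we get
\begin{equation}\label{eq:jacobi}
\sZ_{\bP^1}(s)=\frac{2\,\zeta(s/2)\,\beta(s/2)}{\zeta(s)} .
\end{equation}
This also continues $E(s,e)$ meromorphically. We have $\beta(1)=\pi/4$, and an evaluation going back to Malmsten gives
\begin{equation}\label{eq:beta}
\frac{\beta'(1)}{\beta(1)}=\gamma+2\log2+3\log\pi-4\log\Gamma\Big(\frac14\Big);
\end{equation}
see \cite[\S 2.10]{Fin03}.

\end{document}
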